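# Occupation laws and persistence exponents for the one-dimensional voter model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the voter model on $\mathbb Z$, equivalently the zero-temperature Glauber–Ising chain, started from independent opinions. Cox and Griffeath showed that the fraction of time during which the origin holds opinion 1 has a non-degenerate limit law. Dornic and Godrèche predicted in 1998 that this law has a density whose endpoint singularities are given by the persistence exponent. They also predicted that the probability that the running fraction never exceeds a level $x$ decays with an exponent depending continuously on $x$.

We prove both predictions, for every initial density. The limit law has a $C^\infty$ density, within constant factors of the Beta density whose parameters are the persistence exponents of the two opinions. The exponent at level $x$ exists and passes continuously from the persistence exponent at $x=0$ to zero at $x=1$, where we find its order of vanishing.

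## 1 Introduction and Results

In a coarsening system, a fixed site changes its state more and more rarely, and its time averages remain random in the limit. This article relates their laws to persistence, that is, to the probability that the site never changes at all. The following case was studied by Dornic and Godrèche [8].

**Example 1.1.** Place independent fair spins $\pm1$ on $\mathbb Z$, and let each spin copy a random neighbor at rate one. Let $M_t$ be the average of the spin at the origin over $[0,t]$. Then $M_t$ converges in law [4], and the probability of no flip before time $t$ decays with exponent $3/8$ [5]. Simulations led to two predictions [8], [2]:

- the limit law of $M_t$ has a density which is singular like $(1\mp y)^{3/8-1}$ at $y=\pm1$;
- the probability that $M_s\ge y$ for all $s\le t$ decays as a power of $t$, whose exponent varies continuously from $0$ at $y=-1$ to $3/8$ at $y=1$.

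Both follow from Theorems 1.3 and 1.4 below. In particular, the density is smooth and comparable to $(1-y^2)^{-5/8}$ on all of $(-1,1)$.

The heuristic is that the cheapest way to hold opinion 1 for only a fraction $x$ of the time $[0,t]$ is to hold opinion 0 from about time $xt$ onward. This has probability of order $x^\theta$, where $\theta$ is the persistence exponent. A proof must decouple the time scales, although the opinion at a site is not Markovian. It must also discount brief visits of opinion 1, and pass from a distribution function to a density.

In the literature, the persistence exponent was computed by Derrida, Hakim and Pasquier [5]. FitzGerald, Tribe and Zaboronski [10] proved the continuum counterpart, with the constant, using Fredholm Pfaffians; see also [7]. These results concern the complete absence of flips. The predictions in Example 1.1 have analogues in a solvable model with independent times between flips [2], and related predictions were made for the diffusion equation [8], [15]. For the chain itself, we know of no earlier proof of either prediction. Continuity of persistence exponents in a level is known for classes of stationary Gaussian processes [9], by Gaussian methods.

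Our argument for smoothness changes the length of one sojourn. A surgery of this kind was used by Dietz and Sethuraman [6] to exclude atoms from the occupation laws of finite nonhomogeneous Markov chains. Here it is a change of time for infinitely many coalescing paths, and its cost is controlled by Girsanov's theorem, in the manner of Bismut [3].

We now fix notation. Each site of $\mathbb Z$ carries a rate-one Poisson process of marks, each pointing to a uniformly chosen neighbor. At a mark, the site adopts that neighbor's opinion. The initial opinions $\eta_0(x)\in\{0,1\}$ are independent with mean $\rho\in(0,1)$. Put
$$O_t=\int_0^t\eta_s(0)\,ds .$$

The scaling limit $\sigma$ of the opinion at the origin is defined as follows. From finitely many points $(0,t_i)$, run coalescing Brownian motions backward to time $0$. Give the distinct endpoints independent Bernoulli$(\rho)$ labels, and let $\sigma(t_i)$ be the label reached from $(0,t_i)$. The process $\sigma$ has a measurable version, and $\sigma(\lambda\,\cdot)$ has the same law for every $\lambda>0$. With $S_t=\int_0^t\sigma(s)ds$, we have, as recalled in Section 2,
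$$(O_{Nt}/N)_{t\ge0}\ \Longrightarrow\ (S_t)_{t\ge0}\qquad\text{locally uniformly, as }N\to\infty. \tag{1.1}$$
The law $\mu_\rho$ of $A_t=S_t/t$ does not depend on $t$. It is the limit found by Cox and Griffeath [4].

A functional of a $[0,1]$-valued path on $[a,b]$ is *continuous* if it is continuous in the uniform norm of the integrated path. A *decreasing event on $[a,b]$* is a finite intersection of sets $\{\Phi\le v\}$ or $\{\Phi<v\}$, where each $\Phi$ is continuous and nondecreasing in the path. The path will be $\eta_\cdot(0)$ or $\sigma$. Constants $c,C$ depend only on $\rho$ and on their subscripts, and $\asymp$ means equality up to such constants.

The first result says that Harris's correlation inequality can be reversed, up to a constant, between past and future.

**Theorem 1.1.** *There is a constant $C_1$ such that, for $t\ge1$ and decreasing events $E$ on $[0,t]$ and $F$ on $[t,t']$,*
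$$\mathbb P(E)\mathbb P(F)\le\mathbb P(E\cap F)\le C_1\mathbb P(E)\mathbb P(F). \tag{1.2}$$
*If $E$ is an arbitrary event on $[0,t]$, then for $0<\gamma<1$,*
$$\mathbb P(E\cap F)\le C_\gamma\,\mathbb P(E)^{1-\gamma}\,\mathbb P(F). \tag{1.3}$$
*The same inequalities hold for $\sigma$, for all $t>0$.*

We next identify the tails of the occupation law.

**Theorem 1.2.** *There is $\theta=\theta(\rho)\in(0,\infty)$ such that, for $T\ge1$ and $0<x\le1$,*
$$\mathbb P(S_T=S_1)\asymp T^{-\theta},\qquad \mu_\rho([0,x])\asymp x^\theta .$$

Write $\theta^*=\theta(1-\rho)$. Exchanging the opinions gives $\mu_\rho([1-x,1])\asymp x^{\theta^*}$.

**Theorem 1.3.** *The law $\mu_\rho$ has a density $f\in C^\infty(0,1)$. For $0<x<1$ and $k\ge1$,*
$$f(x)\asymp x^{\theta-1}(1-x)^{\theta^*-1},\qquad |f^{(k)}(x)|\le \frac{C_k\,f(x)}{(x(1-x))^k}.$$

The last result concerns the lattice probabilities
$$R_t(x)=\mathbb P(O_s\le xs\ \text{ for all } s\le t),\qquad 0\le x\le1.$$

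**Theorem 1.4.** *(1) There is a continuous nonincreasing function $\Theta$ on $[0,1]$, with $\Theta(0)=\theta$ and $\Theta(1)=0$, such that $R_t(x)=t^{-\Theta(x)+o(1)}$ for every $x$.*

*(2) For $0\le x<1$, we have $\Theta(x)\asymp(1-x)^{\theta^*}\asymp\mu_\rho((x,1])$.*

**Remark 1.1.** The case $x=0$ shows that $\theta$ is the usual persistence exponent: $\mathbb P(O_t=0)=t^{-\theta+o(1)}$. Its value, from [5] with $q=1/(1-\rho)$, is
$$\theta(\rho)=-\frac18+\frac2{\pi^2}\Big(\arccos\frac{1-2\rho}{\sqrt2}\Big)^2 ,$$
so that $\theta(1/2)=3/8$. We quote this value, and no proof below uses it. Example 1.1 corresponds to $\rho=1/2$ and $y=1-2x$. Taking $\rho=1/q$ gives the time spent in one color in the $q$-state Potts chain.

**Remark 1.2.** In the model of [2], the relation $\Theta(x)=\theta\,\mu_\rho((x,1])$ is exact, while for the Ising chain it was found to be only approximate. Part (2) shows that it holds up to constants. We do not prove that $f(x)/x^{\theta-1}$ converges as $x\downarrow0$, nor that $\Theta$ is strictly decreasing.

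Theorems 1.1, 1.2, 1.3 and 1.4 (1) and (2) are proved in Sections 2, 3, 4, 5 and 6 respectively. The last two sections do not use Section 4.

## 2 Proof of Theorem 1.1

We first recall some standard facts; see [14].

Following the marks backward from a space-time point gives its *dual walk*, a rate-one simple random walk which ends at its ancestor. Dual walks coalesce and do not cross. The descendants of a site $x$ lie between two *boundaries*, which start at $x\pm\frac12$. Boundaries move forward in time as coalescing rate-one simple random walks. Coalescing walks or Brownian motions may be constructed in any order, each running independently until it meets an earlier one.

Let $g_t$ be the transition function of the walk, and let $q_n(t)$ be the probability that two walks at distance $n$ have not met by time $t$. By reflection, $q_n(t)=\sum_{-n<k\le n}g_{2t}(k)$. Fourier inversion gives $g_t(0)\le Ct^{-1/2}$ and $0\le g_t(0)-g_t(k)\le Ck^2t^{-3/2}$. Hence
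$$q_n(t)\le Cnt^{-1/2},\qquad nq_1(t)-q_n(t)\le Cn^3t^{-3/2}. \tag{2.1}$$
Summing over adjacent pairs gives the following bound, also valid for Brownian motions.

(∗) *Among coalescing paths started in an interval of length $L$, the expected number of distinct paths after time $t$ is at most $1+CL/\sqrt t$.*

Finite families of coalescing walks converge to coalescing Brownian motions, together with their meeting times [1], [11]. By (2.1), $\mathbb P(\eta_s(0)\ne\eta_t(0))\le C\sqrt{(t-s)/s}$ for $s<t$, and the same holds for $\sigma$. Thus $\sigma$ has a measurable version, and (1.1) follows by approximating the integrals with Riemann sums.

We use Harris's inequality in the following form. Consider a voter model with values in a finite totally ordered set and a product initial law, where the marks in a space-time box may be suppressed. Then decreasing events for its space-time path are positively correlated. Indeed, the dynamics is monotone and each jump joins comparable configurations. For events depending on finitely many coordinates, the claim is therefore the result of [12]; see [14, Theorem II.2.14 and Corollary II.2.21]. The events used here are handled by sampling on finer and finer grids. This gives the lower bound in (1.2).

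Fix $t\ge1$. Let $W$ be the largest distance from the origin reached by a dual walk started in $\{0\}\times[0,t]$. For an integer $L\ge1$, let $Z^\pm$ be the dual walks from $(\pm L,t)$. Since walks do not cross,
$$\{W\ge2L\}\subset\{Z^+\text{ or }Z^-\text{ moves a distance }L\text{ from its start}\}. \tag{2.2}$$
In particular, $\mathbb P(W\ge2L)\le2t/L^2$ and $\mathbb EW\le C\sqrt t$.

**Lemma 2.1.** *We have $\mathbb P(O_2=0)\ge c$, and $\mathbb P(O_{2t}=O_t)\ge c$ for $t\ge1$.*

*Proof.* The first probability is at least $(1-\rho)e^{-2}$. At time $t$, the dual walks from $\{0\}\times[t,2t]$ lie in an interval of expected length at most $C\sqrt t$. By (∗), their number $N$ of ancestors has bounded mean. The second probability is $\mathbb E(1-\rho)^N\ge(1-\rho)^{\mathbb EN}$. □

The next lemma bounds the influence of the past in terms of $W$.

**Lemma 2.2.** *If $E$ is any event on $[0,t]$ and $F$ is a decreasing event on $[t,t']$, then*
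$$\mathbb P(E\cap F)\le \mathbb E\big[1_E\,e^{C(1+W/\sqrt t)}\big]\,\mathbb P(F).$$

*Proof.* Fix $m\ge0$ and let $B=[-m,m]\times[0,t]$. Let $\eta^B$ use the same marks as $\eta$, but be held at $0$ in $B$. Write $F(\xi)$ for the event $F$ evaluated on a process $\xi$. As $\eta^B\le\eta$, we have $F(\eta)\subset F(\eta^B)$.

The event $E\cap\{W=m\}$ depends only on the marks and initial opinions in $B$, and so is independent of $\eta^B$. It therefore suffices to show that
$$\mathbb P(F(\eta^B))\le e^{C(1+m/\sqrt t)}\,\mathbb P(F(\eta)). \tag{2.3}$$
Let $m'=m+1+\lceil2\sqrt t\rceil$. Let $\zeta$ be the voter model started from $\eta_0(x)1\{|x|>m'\}$, and let $\zeta^B$ be its version held at $0$ in $B$.

*Step 1: from $\eta^B$ to $\zeta$.* Let
$$G=\{\zeta^B_s(\pm(m+1))=0\text{ for all }s\le t\}.$$
This event occurs if the boundaries from $\pm(m'+\frac12)$ both move less than $2\sqrt t$ before time $t$. So $\mathbb P(G)\ge1/2$ by Kolmogorov's inequality. On $G$ we have $\zeta=\zeta^B\le\eta^B$, and hence $G\cap F(\eta^B)\subset F(\zeta)$.

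The process $\zeta^B+\eta^B$ is a voter model with values $0<1<2$, a product initial law, and the marks in $B$ suppressed. Both $G$ and $F(\eta^B)$ are decreasing for it. Harris's inequality gives
$$\mathbb P(F(\eta^B))\le2\,\mathbb P(F(\zeta)).$$

*Step 2: from $\zeta$ to $\eta$.* Let $\mathcal O$ be generated by the initial opinions outside $[-m',m']$, the boundaries started outside $[-m',m']$ up to time $t$, and all marks after time $t$. Then $F(\zeta)\in\mathcal O$.

Let $N$ be the number of sites in $[-m',m']$ which have descendants at time $t$. If all these sites start with opinion $0$, then $\eta_t=\zeta_t$.

Given $\mathcal O$, the inner boundaries may be realized as an independent coalescing system, whose paths are absorbed by the boundaries from $\pm(m'+\frac12)$. Thus $N-1$ is at most the number of distinct paths of that independent system at time $t$. By (∗), $\mathbb E[N\mid\mathcal O]\le C(1+m/\sqrt t)$. The initial opinions in $[-m',m']$ are independent of $\mathcal O$ and of all marks, so Jensen's inequality gives
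$$\mathbb P(\eta_t=\zeta_t\mid\mathcal O)\ge\mathbb E[(1-\rho)^N\mid\mathcal O]\ge e^{-C(1+m/\sqrt t)}.$$
Integrating over $F(\zeta)$ and using Step 1 proves (2.3). □

We now show that conditioning on a decreasing event does not make $W$ large.

**Lemma 2.3.** *For $\lambda>0$ and a decreasing event $E$ on $[0,t]$, we have $\mathbb E[1_Ee^{\lambda W/\sqrt t}]\le C_\lambda\mathbb P(E)$.*

*Proof.* We may assume $E$ is non-empty, so that it contains the zero path. Choose $l$ with $1\le t2^{-l}<2$. Let $I_j=[t2^{-j-1},t2^{-j}]$ for $0\le j<l$, and $I_l=[0,t2^{-l}]$.

For $0\le j\le l$, let $E_j\supset E$ be the event that the path, set to zero after time $\inf I_j$, belongs to $E$. By Harris's inequality and Lemma 2.1,
$$\mathbb P(E)\ge c^{j+1}\mathbb P(E_j).$$

Let $\Delta_j$ be the largest displacement of $Z^+$ during $I_j$. It depends on marks after time $\inf I_j$, and is independent of $E_j$. For $\kappa>0$, apply the exponential maximal inequality with parameter $\nu=\kappa2^{j/2}/\sqrt t\le\kappa$. Since $|I_j|\nu^2\le\kappa^2$,
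$$\mathbb P(\Delta_j\ge a)\le2e^{-\nu a+|I_j|(\cosh\nu-1)}\le C_\kappa e^{-\nu a}.$$
If $Z^+$ moves a distance $L$, then $\Delta_j\ge2^{-j/4}L/7$ for some $j$. The same applies to $Z^-$. By (2.2), for $L\ge\sqrt t$,
$$\mathbb P(E\cap\{W\ge2L\})\le C_\kappa\mathbb P(E)\sum_{j\ge0}c^{-j-1}e^{-\kappa2^{j/4}L/(7\sqrt t)}\le C'_\kappa\,e^{-\kappa L/(7\sqrt t)}\,\mathbb P(E).$$
Now take $\kappa>14\lambda$. □

*Proof of Theorem 1.1.* Lemmas 2.2 and 2.3 give the upper bound in (1.2). For (1.3), use Lemma 2.2, Hölder's inequality, and Lemma 2.3 with $E$ the whole space.

By (1.1), the inequalities pass to $\sigma$ when the events are continuity sets. Thresholds $v$ which are atoms are reached by monotone limits. An arbitrary $E$ is reached by approximating it in probability with continuity sets. □

We will also need a mixing bound.

**Lemma 2.4.** *For $T\ge2$, and any events $E$ and $F$ for $\sigma$ on $[0,1]$ and $[T,T']$ respectively,*
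$$|\mathbb P(E\cap F)-\mathbb P(E)\mathbb P(F)|\le CT^{-1/4}.$$

*Proof.* As above, it suffices to treat lattice events on $[0,t]$ and $[Tt,T't]$. Take $m=\lceil T^{1/4}\sqrt t\rceil$. By (2.1) and (2.2), the following hold outside an event of probability $CT^{-1/4}$:

- $W\le m$;
- the dual walks from $(\pm2m,t)$ avoid $B$;
- no site of $[-2m,2m]$ at time $t$ has a descendant at time $Tt$.

The last two conditions imply that $\eta=\eta^B$ from time $Tt$ on. Finally, $E\cap\{W\le m\}$ is independent of $\eta^B$. □

## 3 Proof of Theorem 1.2

Put $p(T)=\mathbb P(S_T=S_1)$ for $T\ge1$, and $z(T)=\mathbb P(S_T\le1)=\mu_\rho([0,1/T])$ for $T>0$.

**Lemma 3.1.** *There is $\theta\in(0,\infty)$ with $C_1^{-1}T^{-\theta}\le p(T)\le T^{-\theta}$ for $T\ge1$.*

*Proof.* By (1.2) and scaling,
$$p(T_1)p(T_2)\le p(T_1T_2)\le C_1p(T_1)p(T_2).$$
Fekete's lemma, applied to $p$ and to $C_1p$, gives the bounds. Lemma 2.1 and (1.1) give $p(2)>0$, so $\theta<\infty$.

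Since $\mathbb E(S_2-S_1)=\rho$, we have $p(2)\le1-\rho$. Applying Lemma 2.4 to $k$ widely separated intervals $[a,2a]$ gives $\lim_Tp(T)\le(1-\rho)^k$ for every $k$. Hence $\theta>0$. □

The next lemma says that opinion 1 rarely reaches the origin without staying for a while. Let $\mathcal F_s$ be generated by $\eta_0$ and the marks up to time $s$.

**Lemma 3.2.** *For each $\epsilon>0$, as $t\to\infty$,*
$$\mathbb P\big(O_{2t}>O_t,\ O_{3t}-O_t\le\epsilon t\ \big|\ \mathcal F_{t/2}\big)\le C\epsilon^{1/8}+o(1),$$
*where the error term is deterministic.*

*Proof.* We may assume that $\delta=\epsilon^{1/4}$ is small. Let $w=\lceil\delta\sqrt t\rceil$ and $w'=\lceil\delta^{0.9}\sqrt t\rceil$. Consider the boundaries started from all half-integers at time $t/2$. Let $G$ be the event that, at some time in $[t,2t]$, two distinct ones lie in $[-w-1,w+1]$. It is independent of $\mathcal F_{t/2}$.

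At a fixed time $s\ge t$, let $N$ count the distinct boundaries on $n$ consecutive edges. By duality, $\mathbb EN=nq_1(s-t/2)$ and $\mathbb P(N\ge1)=q_n(s-t/2)$. So, by (2.1),
$$\mathbb P(N\ge2)\le\mathbb EN-\mathbb P(N\ge1)\le Cn^3t^{-3/2}.$$
Let $s_i=t+i\delta^2t$. On $G$, one of two things happens for some $0\le i\le\delta^{-2}$. Either two distinct boundaries lie in $[-w',w']$ at time $s_i$, or a boundary started at time $s_i$ from $\pm(w'+\frac12)$ reaches $[-w-1,w+1]$ by time $s_{i+1}$. Therefore
$$\limsup_t\mathbb P(G)\le C\delta^{-2}\big(\delta^{2.7}+e^{-c\delta^{-0.2}}\big)\le C\delta^{0.7}.$$

Let $\tau$ be the first time $s\ge t$ at which $\eta_s(0)=1$. If $\tau\le2t$ and $G$ fails, then $\eta_\tau$ equals $1$ throughout $[0,w]$ or throughout $[-w,0]$. By symmetry, consider the first case, and apply the strong Markov property at $\tau$.

Follow the boundaries $U,V$ started at time $\tau$ from $-\frac12$ and $w+\frac12$, for a time $\delta^3t$. Except with probability $8\delta$, both move less than $w/2$. In that case, the origin has opinion $1$ whenever $U<0$. By the arcsine law, the time spent by $U$ below $0$ is at most $\epsilon t=\delta\cdot\delta^3t$ with limiting probability at most $\sqrt\delta$. The three bounds sum to at most $C\sqrt\delta=C\epsilon^{1/8}$. □

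*Proof of Theorem 1.2.* Since $z\ge p$, it remains to show that $z(T)\le CT^{-\theta}$. For $k\ge0$, let
$$E_k=\{S_{2^{k+2}}\le1,\ S_{2^{k+1}}>S_{2^k}\}.$$
This event lies in the open set
$$\{S_{2^{k-1}}<2,\ S_{2^{k+1}}>S_{2^k},\ S_{3\cdot2^k}-S_{2^k}<2\}.$$
Lemma 3.2 and (1.1) then give
$$\mathbb P(E_k)\le C2^{-k/8}\,\mathbb P(S_{2^{k-1}}\le2)=C2^{-k/8}z(2^{k-2}). \tag{3.1}$$

Suppose $S_{2^{n+1}}\le1$. Either $S_{2^n}=S_1$, or there is a largest $k<n$ with $S_{2^{k+1}}>S_{2^k}$. In the second case, $E_k$ occurs and $\sigma$ vanishes a.e. on the possibly empty interval $[2^{k+2},2^n]$. By (1.3) and Lemma 3.1,
$$z(2^{n+1})\le2^{-n\theta}+C_\gamma\sum_{k<n}\mathbb P(E_k)^{1-\gamma}\,2^{-(n-k)\theta}. \tag{3.2}$$

Let $\theta'=\liminf_n\,-n^{-1}\log_2z(2^n)$, which lies in $[0,\theta]$. By (3.1), for $\gamma$ small enough,
$$\mathbb P(E_k)^{1-\gamma}\le C2^{-k(\theta'+1/16)}.$$
Then (3.2) gives $\theta'\ge\min\{\theta,\theta'+1/16\}$, so $\theta'=\theta$. With this value, the right side of (3.2) is at most $C2^{-n\theta}$. □

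## 4 Proof of Theorem 1.3

Write $A=S_1$, regarded as a functional of the path on $[0,1]$. Fix a smooth $\chi$ with $0\le\chi\le1$, supported in $[\frac12,\frac32]$ and equal to $1$ on $[\frac34,\frac54]$. The upper bounds in the theorem come from the following estimate.

**Proposition 4.1.** *For $0<x\le1/2$, $\xi\in\mathbb R$ and $k\ge1$,*
$$\big|\mathbb E[\chi(A/x)e^{i\xi A/x}]\big|\le C_k\,x^\theta(1+|\xi|)^{-k}.$$

By Fourier inversion, $\mu_\rho$ then has a smooth density $f$ near each $x\in(0,\frac12]$, with $|f^{(k)}(x)|\le C_kx^{\theta-1-k}$ for $k\ge0$. Exchanging the opinions covers $[\frac12,1)$, and Theorem 1.2 excludes atoms at $0$ and $1$. The theorem follows from these facts, the next proposition, and its counterpart near $1$.

**Proposition 4.2.** *The density $f$ is positive on $(0,1)$, and $f(y)\ge cy^{\theta-1}$ for small $y$.*

*Proof.* We use a level-crossing argument. For a.e. $t$, we have $-tA_t'=A_t-\sigma(t)\le A_t$. Thus, for continuous $g\ge0$ with compact support in $(0,1)$,
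$$\int_1^Tg(A_t)A_t\,\frac{dt}t\ \ge\ \int g(y)\,1\{A_T<y<A_1\}\,dy .$$
Take expectations. Since $f$ is continuous and the probability below is lower semicontinuous in $y$,
$$yf(y)\log T\ge\mathbb P(A_T<y<A_1)\qquad\text{for all }y\in(0,1). \tag{4.1}$$

The right side is at least $\mathbb P(A_1>y,\ S_T-S_{\sqrt T}<yT-\sqrt T)$. By Lemma 2.4, its lower limit as $T\to\infty$ is at least $\mathbb P(A>y)\mathbb P(A<y)$, which is positive by Theorem 1.2. So $f(y)>0$.

Next fix $T$ with $C_1p(T)\le1/4$. By (1.2),
$$\mathbb P(A_1\le y,\ A_T<y)\le C_1\,\mathbb P(A\le y)\,\mathbb P(S_T-S_1\le yT).$$
The last factor tends to $p(T)$ as $y\downarrow0$. Hence, for small $y$, the right side of (4.1) is at least $\frac12\mathbb P(A\le y)\ge cy^\theta$. □

To prove Proposition 4.1, we need some notation and two lemmas. Fix $n\ge1$, put $d=1/(8n)$, and let
$$J_j=[1-2jd,\ 1-(2j-1)d]\subset[3/4,1),\qquad1\le j\le n.$$
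Let $\kappa_j$ be a smooth probability density supported in $J_j$, obtained by translating and rescaling a fixed bump. Put $\ell_j=\int\kappa_j\sigma$. For a given $j$, define
$$\psi_u(t)=t+u\int_0^t(1-\kappa_j(s))\,ds,\qquad\sigma_u=\sigma\circ\psi_u^{-1}.$$
We take $|u|\le c_0/n^2$, with $c_0$ a small constant. Then $\psi_u$ is a diffeomorphism of $[0,1]$, affine off $J_j$, with $\frac12\le\psi_u'\le2$. It changes the length of $J_j$ and compensates by dilating the rest of the time axis. A change of variables gives
$$A(\sigma_u)=A+u(A-\ell_j). \tag{4.2}$$

Consider backward coalescing Brownian motions started from the origin at a finite set of times $\mathcal T\subset(0,1]$. Let $Q(t)=\sum X_i(t)^2$, where the sum runs over the distinct paths present at time $t$. The proof of the next lemma is deferred to the end of the section.

**Lemma 4.1.** *For every $k$, we have $\mathbb EQ(t)^k\le C_k$, uniformly in $\mathcal T$ and $t\in(0,1]$.*

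We use it to show that the law of $\sigma_u$ depends smoothly on $u$. For $k\ge1$, fix a smooth $K$ supported in $[-1,1]$, with $\int K=1$ and $\int u^lK(u)du=0$ for $1\le l<k$.

**Lemma 4.2.** *Let $H$ be a continuous functional on $[0,1]$ with $|H|\le1\{S_{1/2}\le2x\}$. For $0<h\le c_0/n^2$,*
$$\Big|\mathbb EH(\sigma)-\int K(u)\,\mathbb EH(\sigma_{hu})\,du\Big|\le C_kn^{C_k}h^kx^\theta .$$

*Proof.* Let $m$ be even and $\mathcal T=\{i/m:1\le i\le m\}$. Let $H_m(\sigma)$ be the value of $H$ on the step function $\sigma(\lceil mt\rceil/m)$.

Write $\phi=\psi_u^{-1}$. If $X$ is a backward Brownian motion, then $X(\phi(t))/\sqrt{\phi'(t)}$ is a backward diffusion with unit variance and drift $b_u(t)y$ at position $y$, where
$$b_u=\frac{\phi''}{2\phi'}.$$
This transformation preserves the time axis and the coalescence of paths. Hence $\sigma_u$ on $\mathcal T$ has the law of the labels of the coalescing system with this drift. The function $b_u$ is supported in $[5/8,1)$, with $b_0=0$ and $|b_u|\le1$. Each of its partial derivatives in $(u,t)$ is bounded by a polynomial in $n$.

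In the system without drift, let time run backward from $1$ to $1/2$. Let $M$ be the martingale with $dM=\sum X_i\,dX_i$, summed over distinct paths; its bracket has density $Q$. Put
$$D_u=\exp\Big(\int b_u\,dM-\frac12\int b_u^2Q\,dt\Big).$$
The drift has linear growth, so Girsanov's theorem applies [13, Corollary 3.5.16] and gives
$$\mathbb EH_m(\sigma_u)=\mathbb E[D_uH_m(\sigma)].$$

Integrating $\int b_u\,dM$ by parts shows that $D_u$ is smooth in $u$, and that
$$|\partial_u^kD_u|\le C_kn^{C_k}\Big(1+\sup|M|+\int Q\,dt\Big)^kD_u .$$
Under $D_u\mathbb P$, the paths are the image under the above transformation of a system without drift. So Lemma 4.1 bounds the moments of $Q(t)$ under this measure too. Under it, $M$ is the sum of $\int b_uQ\,dt$ and a martingale whose bracket has density $Q$. The Burkholder–Davis–Gundy inequality now gives
$$\mathbb E|\partial_u^kD_u|\le C_kn^{C_k},$$
uniformly in $m$ and $u$.

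The variable $D_u$ depends only on the paths after time $5/8$. It is therefore independent of $S^{(m)}=m^{-1}\sum_{i\le m/2}\sigma(i/m)$. Expand $D_{hu}$ by Taylor's formula with integral remainder, and use the vanishing moments of $K$. We obtain
$$\Big|\mathbb EH_m(\sigma)-\int K(u)\,\mathbb EH_m(\sigma_{hu})\,du\Big|\le C_kn^{C_k}h^k\,\mathbb P(S^{(m)}\le2x).$$
Let $m\to\infty$. The step functions converge in $L^1$ in probability, and $\mathbb P(S_{1/2}\le2x)\le Cx^\theta$ by Theorem 1.2. □

*Proof of Proposition 4.1.* For bounded $\xi$, the estimate follows from Theorem 1.2. For large $|\xi|$, take
$$h=|\xi|^{-1/2},\qquad n=\lceil\log^2|\xi|\rceil .$$
All requirements on the size of $|\xi|$ below are independent of $x$.

*Step 1: finding a sojourn.* Let $G_j$ be the event that the paths started at the rational times of $J_j$ have all coalesced by time $\inf J_j-d$. On $G_j$, the process $\sigma$ is a.e. constant on $J_j$.

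By the Brownian form of (2.2), these paths lie in $[-C\sqrt d,C\sqrt d]$ at time $\inf J_j$ with probability at least $1/2$. Two paths from the ends of that interval meet within time $d$ with probability at least $c$. So $\mathbb P(G_j)\ge c$. The events $G_j$ involve disjoint time intervals above $1/2$, and so are independent of each other and of $S_{1/2}$.

Fix a smooth $\omega$ with $0\le\omega\le1$, equal to $0$ on $[-\frac14,\frac14]$ and to $1$ off $(-\frac12,\frac12)$. Put
$$Y_j=\frac{A-\ell_j}x,\qquad w_j=\omega(Y_j)\prod_{i<j}(1-\omega(Y_i)),\qquad H_j=e^{i\xi A/x}\chi(A/x)\,w_j .$$
Then $\sum_jw_j=1-\prod_j(1-\omega(Y_j))$. If $\chi(A/x)\ne0$ and $G_j$ occurs, then $|A-\ell_j|\ge\min\{A,1-A\}\ge x/2$, and this sum equals $1$. Consequently,
$$\Big|\mathbb E[\chi(A/x)e^{i\xi A/x}]-\sum_{j=1}^n\mathbb EH_j\Big|\le(1-c)^n\,\mathbb P(S_{1/2}\le2x)\le C(1-c)^nx^\theta . \tag{4.3}$$

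*Step 2: stretching it.* Fix $j$, and use the time change belonging to $J_j$. By (4.2),
$$H_j(\sigma_u)=e^{i\xi A/x}\,e^{i\xi uY_j}\,a(u),\qquad a(u)=\chi(A(\sigma_u)/x)\,w_j(\sigma_u),$$
where $A$ and $Y_j$ in the exponents are evaluated at $\sigma$.

Suppose $a(u)\ne0$ for some $|u|\le h$. Then $A\le2A(\sigma_u)\le3x$. Since
$$\ell_i(\sigma_u)=\int\kappa_i(\psi_u(t))\,\psi_u'(t)\,\sigma(t)\,dt,$$
the $l$th derivatives in $u$ of $Y_i(\sigma_u)$, and hence of $a$, are bounded by $C_ln^{C_l}$. Moreover, $|Y_j(\sigma_u)|\ge1/4$ where $a(u)\ne0$. So $|Y_j(\sigma)|\ge1/4-Cn^Ch\ge1/8$ for large $|\xi|$. Integrating by parts $k$ times gives
$$\Big|\int K(u)H_j(\sigma_{hu})\,du\Big|\le C_kn^{C_k}(h|\xi|)^{-k}\,1\{A\le3x\}.$$

Take expectations and apply Lemma 4.2 to $H_j$. We obtain
$$|\mathbb EH_j|\le C_kn^{C_k}|\xi|^{-k/2}x^\theta .$$
Sum over $j$ and use (4.3). As $k$ is arbitrary and $n=\lceil\log^2|\xi|\rceil$, the proposition follows. □

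*Proof of Lemma 4.1.* Group the paths according to their age at time $t$, in the intervals $(2^{-l-1},2^{-l}]$, $l\ge0$. By scaling and Minkowski's inequality, it suffices to bound the moments of the contribution from ages in $(\frac12,1]$. This contribution is at most $W^2N$, where $W$ is the largest displacement of these paths and $N$ is the number which are distinct at time $t$. By the Brownian form of (2.2), $W$ has Gaussian tails.

None of these paths starts during $[t,t+\frac12]$. Divide that interval into $m$ equal pieces. If the paths lie in $[-m,m]$ at the beginning of a piece, then by (∗) and Markov's inequality at most $Cm^{3/2}$ remain at its end, with conditional probability at least $1/2$. Their number never increases. Hence
$$\mathbb P(N>Cm^{3/2})\le2^{-m}+\mathbb P(W>m),$$
which bounds all moments of $N$. □

## 5 Proof of Theorem 1.4 (1)

For $T>1$, define the probabilities of an open event and a closed event,
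$$r(T,x)=\mathbb P(S_s<xs\text{ for }1\le s\le T),\qquad\bar r(T,x)=\mathbb P(S_s-S_1\le xs\text{ for }1\le s\le T).$$
The first lemma compares them with the lattice model.

**Lemma 5.1.** *For $0\le x\le1$ and $T>1$,*
$$\liminf_{t\to\infty}\frac{-\log R_t(x)}{\log t}\ge\frac{-\log(C_1\bar r(T,x))}{\log T}. \tag{5.1}$$
*For $0<x\le1$ and $T>1$,*
$$\limsup_{t\to\infty}\frac{-\log R_t(x)}{\log t}\le\frac{-\log r(T,x)}{\log T}. \tag{5.2}$$
*For $x=0$, the upper limit in (5.2) is at most $\theta$.*

*Proof.* The event defining $R_t(x)$ implies
$$B_i=\{O_s-O_{T^i}\le xs\text{ for }T^i\le s\le T^{i+1}\}$$
whenever $T^{i+1}\le t$. Repeated use of (1.2) bounds $R_t(x)$ by the product of the numbers $C_1\mathbb P(B_i)$. By (1.1), $\limsup_i\mathbb P(B_i)\le\bar r(T,x)$. This gives (5.1).

Conversely, the event is implied by $\{O_1=0\}$ together with
$$B_i'=\{O_s<xs\text{ for }T^i\le s\le T^{i+1}\}$$
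for all $i\ge0$ with $T^i\le t$. These events are decreasing and have positive probability, and $\liminf_i\mathbb P(B_i')\ge r(T,x)$. Harris's inequality gives (5.2).

For $x=0$, take $T=2^n$ and use $B_i'=\{O_{T^{i+1}}=O_{T^i}\}$ instead. If $O_{2Tt}-O_t<\epsilon t$ but $O_{Tt}>O_t$, then the event of Lemma 3.2 occurs at one of the scales $2^jt$, $0\le j<n$. Hence
$$\liminf_i\mathbb P(B_i')\ge\mathbb P(S_{2T}-S_1<\epsilon)-Cn\epsilon^{1/8}\ge p(2T)-Cn\epsilon^{1/8}.$$
Let $\epsilon\downarrow0$, apply Harris's inequality, and then let $n\to\infty$. □

The two bounds match because the open and closed events have almost the same probability.

**Lemma 5.2.** *For $0<x\le1$ and $n\ge1$, we have $\bar r(2^n,x)\le C_x\,n\,r(2^n,x)$.*

*Proof.* For $1\le k\le n$, let
$$F_k=\{S_s-S_{2^k}\le xs-x\text{ for }2^k\le s\le2^n\}.$$
On the event defining $\bar r(2^n,x)$, let $k$ be the least index in $\{1,\dots,n-1\}$ with $S_{2^k}-S_1\ge x$, and let $k=n$ if there is none. Then $S_{2^{k-1}}\le2$ and $F_k$ occurs. By (1.2) and Theorem 1.2,
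$$\bar r(2^n,x)\le C\sum_{k=1}^n2^{-k\theta}\,\mathbb P(F_k).$$

On the other hand, for each $k$, the event $\{S_{2^k}<x\}\cap F_k$ implies that $S_s<xs$ on $[1,2^n]$. By the same two results,
$$r(2^n,x)\ge c\,x^\theta\,2^{-k\theta}\,\mathbb P(F_k).$$
Comparing the two displays finishes the proof. □

*Proof of Theorem 1.4 (1).* Lemmas 5.1 and 5.2 show that, for $x>0$, the exponent $\Theta(x)$ exists and
$$\Theta(x)=\sup_{T>1}\frac{-\log(C_1\bar r(T,x))}{\log T}=\inf_{T>1}\frac{-\log r(T,x)}{\log T}. \tag{5.3}$$
Since $\bar r(T,0)=p(T)$, Lemmas 5.1 and 3.1 show that $\Theta(0)$ exists, equals $\theta$, and is also given by the supremum. Clearly $\Theta$ is nonincreasing and $\Theta(1)=0$.

As functions of $x$, the probabilities $\bar r(T,x)$ and $r(T,x)$ have the forms $\mathbb P(\Phi\le x)$ and $\mathbb P(\Phi'<x)$. They are therefore upper and lower semicontinuous respectively. By (5.3), $\Theta$ is lower semicontinuous on $[0,1]$ and upper semicontinuous on $(0,1]$. Monotonicity gives upper semicontinuity at $0$. □

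## 6 Proof of Theorem 1.4 (2)

By Theorem 1.2, it suffices to compare $\Theta(x)$ with $(1-x)^{\theta^*}$.

For the upper bound, suppose $S_s\ge xs$ for some $s\in[1,2]$. Then $1-S_1\le s-S_s\le2(1-x)$. Hence
$$1-r(2,x)\le C(1-x)^{\theta^*}.$$
Taking $T=2$ in the infimum in (5.3) gives the bound for $x$ near $1$. For other $x$, use $\Theta(x)\le\theta$.

For the lower bound, choose $l\ge1$ with $2^{-l}<1-x\le2^{1-l}$. For $k\ge l$, let $G_k$ be the event that $\sigma=1$ a.e. on $[2^{k-l},2^k]$. On $G_k$ we have $S_{2^k}-S_1>x2^k$, so $G_k$ excludes the event defining $\bar r(T,x)$ when $2^k\le T$.

Apply Lemma 3.1 and (1.2) with the opinions exchanged. They give
$$\alpha:=\mathbb P(G_k)\asymp(1-x)^{\theta^*},\qquad\mathbb P(G_j\cap G_k)\le C\alpha\big(2^{-\theta^*|j-k|}+\alpha\big).$$
Here the first term covers overlapping intervals and the second covers disjoint ones.

Among $n=\lceil1/\alpha\rceil$ consecutive events $G_k$, the number which occur has mean at least $1$ and second moment at most $C$. So one of them occurs with probability at least $c$. These $n$ events depend on $\sigma$ in a time window whose endpoints have ratio at most $2^{n+l}$, and $n+l\le C/\alpha$.

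Take $m$ such windows, the first beginning at time $1$, and each separated from the next by a factor $2^L$. Let $T$ be the end of the last window. By Lemma 2.4 and scaling,
$$\bar r(T,x)\le(1-c)^m+Cm2^{-L/4}.$$
Choose $m$ and then $L$, both independent of $x$, so that the right side is at most $1/(2C_1)$. Then $\log T\le C/\alpha$, and the supremum in (5.3) gives
$$\Theta(x)\ge\frac{\log2}{\log T}\ge c\,(1-x)^{\theta^*}.\qquad\square$$
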